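\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage{hyperref}
\usepackage{cleveref}
\setcitestyle{authoryear,open={(},close={)}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\und}{\underline}
\newcommand{\vst}{\vspace{3mm}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\title{Automation and Task Allocation Without Ironing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Valenzuela-Stookey (2025) studies a firm that assigns two tasks to workers with private preferences. The main theorem says that automation lowers both marginal costs and the surplus of every worker group when preferences are not too dispersed, and can have the opposite effect on one marginal cost and on all surpluses otherwise. The original proof first solves the firm's screening problem by ironing. I give a short, self-contained proof that does not solve the screening problem. It uses a comparison with the uniform distribution, a menu of two jobs, and elementary convexity. The argument also shows that the converse half of the theorem, as printed, is missing a hypothesis. I give a counterexample and prove the converse in every case in which it is true.
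\end{abstract}

When a machine takes over part of one task, the workers it releases can be put to other uses. One therefore expects other tasks to become cheaper at the margin, and the surplus produced by labor to fall. \citet{vs2025}, henceforth VS, shows that this reasoning can fail when workers privately know which tasks they dislike. To get more of one task out of a group of workers, the firm may have to give that group more of the other task as well, and the two tasks then behave as complements.

The main result of VS (Theorem 2 there) draws the line between the two regimes with a pair of bounds on the distribution of preferences. If the bounds hold, automation lowers the marginal cost of both tasks, lowers the surplus of every group, and gives no group more of both tasks. If they fail, then under some further conditions there is an increase in automation that reverses all three conclusions. The proof in VS rests on a full solution of the screening problem, obtained by ironing for concave reservation values and then extended to convex and general ones. It also uses a case analysis of groups that are not fully employed, and a hemicontinuity lemma. I know of no other proof.

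This paper proves the theorem without those tools, in three steps. First, the only thing that matters about the screening problem is whether a group can perform more of one task than it could if it did nothing else. A comparison with the uniform distribution shows when it cannot, and a menu of two jobs shows that otherwise it can. The two tasks are symmetric, so only one needs to be considered. Second, if no group can do so, a single inequality for the dual objective gives all three direct conclusions. Third, if the groups can do so, the reversal is produced by taxing the use of labor on one task while holding the other task fixed. The tax supplies the targets, allocations and prices at once.

One qualification is needed. The converse in VS assumes that the reservation workload rises at the lowest type, but omits the mirror-image assumption at the highest type, and without it the converse is false (\Cref{ex:counter}). I therefore work with bounds that are exact for every reservation function. The resulting \Cref{thm:main} contains the direct half of the original theorem, and it contains the converse in every instance in which the converse holds (\Cref{cor:original}).

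\vst
\noindent\textit{Related literature}
\vst

The model and the theorem are due to VS, who builds on the task-based view of automation in \citet{ar2018}. The separation of the firm's problem into an inner and an outer program comes from \citet{baron2025}. I also keep two ideas from the proof in VS. One is that downward-closed feasible sets have submodular support functions, so that prices are monotone by the argument of \citet{topkis1978} and \citet{ms1994}. Parts \textit{i} and \textit{ii} of the theorem are deduced here essentially as they are there. The other is that, near an upward-sloping part of the frontier, the groups' allocations merge and prices diverge. What differs is the treatment of the screening problem, the proof of part \textit{iii}, and the construction of the reversal.

The individual tools are familiar. The envelope formula is that of \citet{myerson1981}. Menus that offer a trade away from a default job appear in \citet{baron2025} and \citet{vs2026}. The property of the cost function used for part \textit{iii} is ultramodularity in the sense of \citet{mm2005}, and obtaining it by conjugation is a standard device. \citet{chh2013} give general results on the preservation of supermodularity in two dimensions. The special case needed here is proved directly.

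\Cref{sec:model} describes the model and \Cref{sec:program} reduces the firm's program. \Cref{sec:automation} states the theorem and compares it with the original, and \Cref{sec:conclusion} concludes. The remaining proofs are in \Cref{sec:proofs}. \Cref{sec:prices} discusses non-unique prices.

\section{Model}\label{sec:model}

\noindent\textbf{Setup:} A firm has tasks $A$ and $B$ and unit-mass groups of workers $j\in\cJ=\{1,\dots,J\}$. A unit of task $k$ performed by group $j$ costs the firm $\pi_j^k>0$, and $\pi_j=(\pi_j^A,\pi_j^B)$. A worker of type $\theta$ who performs $a$ units of $A$ and $b$ units of $B$ bears the workload $\theta a+b$. Types are private. In group $j$ they have a cdf $F_j$ with a positive density on $\Theta_j=[\und\theta_j,\bar\theta_j]\subset(0,\infty)$. The workload of type $\theta$ may not exceed $R_j(\theta)$, where $R_j$ is bounded and non-negative.\footnote{VS starts from a pair of marginal costs and passes to their ratio $\theta$. The theorem is stated there for the resulting one-dimensional model, which is the one described here.}

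\vst
\noindent\textbf{Mechanisms:} A mechanism for group $j$ is a map $(a,b):\Theta_j\to\R^2_+$ such that, for all $\theta,\theta'\in\Theta_j$,
\begin{align}
u(\theta):=\theta a(\theta)+b(\theta)&\le \theta a(\theta')+b(\theta'),\tag{IC}\\
u(\theta)&\le R_j(\theta).\tag{IR}
\end{align}
The \textit{incentive-feasible set} $\cF_j$ consists of the aggregate bundles $(\E_j[a],\E_j[b])$ generated by mechanisms.

\vst
\noindent\textbf{The firm's program:} The tasks not given to machines form a \textit{target} $\ell=(\ell^A,\ell^B)$ for labor. An \textit{allocation} for $\ell$ is a profile of bundles $n_j\in\cF_j$ with $\sum_j n_j=\ell$. It is \textit{optimal} if it minimizes $\sum_j\pi_j\cdot n_j$ among such profiles, and $L(\ell)$ denotes the minimum.

Vector inequalities are coordinatewise, $\gg$ means strictly larger in both coordinates, and $\vee,\wedge$ are the coordinatewise maximum and minimum.

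\section{Reducing the firm's program}\label{sec:program}

\subsection{The inner program}\label{sec:inner}

Fix a group and drop its subscript. By (IC), $u$ is concave and $a(\theta)$ is a supergradient of $u$ at $\theta$. Hence $a$ is non-increasing and
\begin{equation}\label{eq:envelope}
u(\theta)=u(\und\theta)+\int_{\und\theta}^{\theta}a(z)\,dz.
\end{equation}
Since $u$ is continuous, we may replace $R$ by its lower semicontinuous envelope. If $\min R=0$, some type has the empty job, so every type chooses it and the group can be deleted. We assume from now on that $R$ is lower semicontinuous and positive, and define
\begin{align*}
\alpha&:=\min_\theta R(\theta)/\theta, & q&:=\text{the smallest minimizer of }R(\theta)/\theta,\\
\beta&:=\min_\theta R(\theta), & p&:=\text{the largest minimizer of }R(\theta).
\end{align*}

The model is \textit{symmetric} in the two tasks. Dividing (IC) and (IR) by $\theta$ gives a model of the same form in which $A$ and $B$ are exchanged, the type is $1/\theta$, and its reservation value is $R(\theta)/\theta$. In that model $\beta$ takes the place of $\alpha$, and $1/p$ takes the place of $q$.

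\begin{lemma}\label{lem:axes}
$\cF$ is compact and convex. It meets the axes in the segments $[0,\alpha]\times\{0\}$ and $\{0\}\times[0,\beta]$.
\end{lemma}
\begin{proof}
The constraints are linear and survive pointwise limits. The functions $a$ and, by symmetry, $b$ are monotone, and (IR) bounds them uniformly. So $\cF$ is convex, and it is compact by Helly's selection theorem and dominated convergence.

Giving every type the job $(c,0)$ is feasible for $0\le c\le\alpha$. Conversely, suppose $\E[b]=0$. Then $b=0$ for almost all types, and by (IC) these types have a common value $a=c$. By continuity $u(\theta)=c\theta$ everywhere, so (IR) gives $\E[a]=c\le\alpha$. The other axis is symmetric.
\end{proof}

As in VS, the \textit{frontier} of $\cF$ is the set of points that maximize $w\cdot n$ over $\cF$ for some $w\not\le0$. It is \textit{strictly convex} if proper convex combinations of distinct frontier points are interior to $\cF$. In that case every $w\not\le 0$ has exactly one maximizer.

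\subsection{The outer program}

Let $S_j(w):=\max_{n\in\cF_j}w\cdot n$ and $\sigma_j(\lambda):=S_j(\lambda-\pi_j)$. For a set of groups $K\subseteq\cJ$, let $L_K(\ell)$ be the least cost of meeting $\ell$ with those groups alone, or $+\infty$ if they cannot meet it. Define
\[
D_K(\lambda,\ell):=\lambda\cdot\ell-\sum_{j\in K}\sigma_j(\lambda).
\]
By \Cref{lem:axes}, $L_K$ is proper, convex and lower semicontinuous, and its conjugate is $\sum_{j\in K}\sigma_j$. Such a function equals its biconjugate \citep[Theorem 12.2]{rockafellar1970}, so
\begin{equation}\label{eq:dual}
L_K(\ell)=\sup_{\lambda\in\R^2}D_K(\lambda,\ell).
\end{equation}
I omit the subscript when $K=\cJ$. The maximizers of $D(\cdot,\ell)$ are the \textit{prices} at $\ell$, and $\Lambda(\ell)$ denotes the set of them. For any allocation $(n_j)$ for $\ell$,
\[
\sum_j\pi_j\cdot n_j-D(\lambda,\ell)=\sum_j\big[\sigma_j(\lambda)-(\lambda-\pi_j)\cdot n_j\big],
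\]
and each term on the right is non-negative. Thus $(n_j)$ is optimal and $\lambda\in\Lambda(\ell)$ if and only if
\begin{equation}\label{eq:cs}
n_j\text{ maximizes }(\lambda-\pi_j)\cdot n\text{ over }\cF_j\text{ for every }j.
\end{equation}

\section{Automation}\label{sec:automation}

\subsection{Terminology}

An \textit{increase in automation} is a move from a feasible target $\ell$ to a feasible target $\ell'\le\ell$. The \textit{surplus} of group $j$ is $(\lambda-\pi_j)\cdot n_j$, which equals $\sigma_j(\lambda)$ by \eqref{eq:cs}. Automating one task has \textit{negative price spillovers} if the price of the other task weakly falls, and \textit{positive} ones if it rises.

VS says that a group has \textit{low heterogeneity} if
\begin{equation}\label{eq:low}
1-\frac{\und\theta_j}{\theta}\le F_j(\theta)\le\frac{\theta}{\bar\theta_j}\qquad\text{for all }\theta\in\Theta_j.
\end{equation}
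I say that it has \textit{low effective heterogeneity} if
\begin{equation}\label{eq:eff}
1-\frac{p_j}{\theta}\le F_j(\theta)\le\frac{\theta}{q_j}\qquad\text{for all }\theta\in\Theta_j.
\end{equation}
Because $p_j\ge\und\theta_j$ and $q_j\le\bar\theta_j$, condition \eqref{eq:low} implies \eqref{eq:eff}. The two coincide when $R_j(\theta)$ is strictly increasing and $R_j(\theta)/\theta$ is strictly decreasing.

VS maintains three assumptions: $J\ge3$, no two groups have the same cost on either task, and solutions are unique at positive targets. The statement below lists the parts of these that are used.

\subsection{The effects of automation on workers}

\begin{theorem}\label{thm:main}
Suppose that every group has low effective heterogeneity, as is the case if every group has low heterogeneity. Let $\ell'\le\ell$ be feasible targets.
\begin{enumerate}[i.]
\item If $\lambda\in\Lambda(\ell)$ and $\lambda'\in\Lambda(\ell')$, then $\lambda\vee\lambda'\in\Lambda(\ell)$ and $\lambda\wedge\lambda'\in\Lambda(\ell')$. With unique prices, $\lambda'\le\lambda$, so price spillovers are negative.
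\item For these prices, $\sigma_j(\lambda\wedge\lambda')\le\sigma_j(\lambda)$ and $\sigma_j(\lambda')\le\sigma_j(\lambda\vee\lambda')$ for all $j$. With unique prices, every group's surplus weakly falls.
\item If $(n_j)$ is the unique optimal allocation for $\ell$ and $(n'_j)$ is optimal for $\ell'$, then $n'_j\ge n_j$ implies $n'_j=n_j$.\footnote{An unchanged bundle, such as that of a group that is idle at both targets, obviously cannot be ruled out. If $\ell$ lies on an axis, uniqueness follows from distinct costs, since the groups are then filled in order of cost.}
\end{enumerate}
Conversely, suppose that some group does not have low effective heterogeneity, that all groups share an incentive-feasible set with a strictly convex frontier, and that the vectors $\pi_j$ are not all equal. Then there are positive targets $\ell$ and $\ell'$, where $\ell'$ has less of one task and the same amount of the other, together with optimal allocations and prices for them, such that the move from $\ell$ to $\ell'$
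\begin{enumerate}[i.]
\setcounter{enumi}{3}
\item strictly raises the price of the other task,
\item strictly raises the surplus of every group, and
\item strictly raises the output of some group in both tasks.
\end{enumerate}
\end{theorem}
\begin{proof}
See \Cref{proof:main}.
\end{proof}

The proof needs one fact about screening and one about costs. A set $\cF\subset\R^2_+$ is \textit{downward closed} if $0\le m\le n\in\cF$ implies $m\in\cF$.

\begin{proposition}\label{prop:box}
For any group, the following are equivalent.
\begin{enumerate}[i.]
\item $\cF$ is downward closed.
\item $\cF\subseteq[0,\alpha]\times[0,\beta]$.
\item The group has low effective heterogeneity.
\end{enumerate}
\end{proposition}
\begin{proof}
See \Cref{proof:box}.
\end{proof}

The upper bound in \eqref{eq:eff} says that types are stochastically higher than a uniform draw from $[0,q]$. Higher types do less of $A$, and the uniform average of $a$ is limited by the workload constraint of type $q$. The lower bound is the same statement with the tasks exchanged.

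\begin{lemma}\label{lem:exchange}
Suppose every $\cF_j$ is downward closed. For all $K\subseteq\cJ$, all $\lambda,\lambda',x\in\R^2$ and all $y,z\in\R^2_+$,
\begin{equation}\label{eq:exchange}
D_K(\lambda,x+y)+D_K(\lambda',x+z)\le D_K(\lambda\vee\lambda',x+y+z)+D_K(\lambda\wedge\lambda',x).
\end{equation}
\end{lemma}
\begin{proof}
See \Cref{proof:exchange}.
\end{proof}

Applied to all groups, \eqref{eq:exchange} orders the prices. Applied to all groups but one, it shows that if the remaining group's bundle grew, its two bundles could be swapped between the two targets at no cost.

\subsection{Comparison with the original statement}

Parts \textit{i--iii} contain the direct half of Theorem 2 in VS. The converse there assumes a common incentive-feasible set with a strictly convex frontier, a violation of \eqref{eq:low} by some group, and the conditions $R_j'(\und\theta_j)>0$ and $R_j(\bar\theta_j)>R_j(\und\theta_j)$. Recall also that VS normalizes $R_j$ to be non-decreasing.

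\begin{corollary}\label{cor:original}
Impose these hypotheses, with distinct costs and unique optimal allocations at positive targets. An increase in automation with properties \textit{iv--vi} exists if and only if some group violates \eqref{eq:eff}. In particular, one exists if some group violates the lower bound in \eqref{eq:low}, or violates the upper bound and has $q_j=\bar\theta_j$.
\end{corollary}
\begin{proof}
Sufficiency is the converse in \Cref{thm:main}. If no group violates \eqref{eq:eff}, then part \textit{iii} rules out \textit{vi}. For the last sentence, a non-decreasing $R_j$ with $R_j'(\und\theta_j)>0$ has $p_j=\und\theta_j$.
\end{proof}

The condition $q_j=\bar\theta_j$ is the mirror image of $p_j=\und\theta_j$. It holds, for instance, when $R_j$ is affine with a positive intercept, as in the numerical illustration in VS. The following example shows that some condition of this kind is necessary.

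\begin{example}\label{ex:counter}
Take $J\ge3$ groups with distinct costs on each task. In each, let $\Theta=[1,3]$, $F(\theta)=\frac32(1-1/\theta)$ and $R(\theta)=\theta$, the workload from one unit of $A$. Then $R'(1)>0$ and $R(3)>R(1)$, and \eqref{eq:low} fails because $F(2)=\frac34>\frac23$. \Cref{proof:counter} verifies that the frontier is strictly convex and that optimal allocations are unique. But $p=q=1$, so \eqref{eq:eff} holds, and no increase in automation satisfies \textit{vi}.
\end{example}

The gap in the original argument is in the proof of its Proposition 3. That proof overlooks that types held to their reservation workload perform none of task $B$ on an interval where $R(\theta)/\theta$ is constant.

\section{Conclusion}\label{sec:conclusion}

The effects of automation in this model depend on the screening problem through one question: can a group exceed, in either task, what it could do by specializing in that task? The answer is given by \eqref{eq:eff} for every reservation function, and the rest is convex analysis in the plane. The ironing solution in VS remains the way to describe the optimal mechanisms themselves, but the comparative statics do not require it.

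\section*{Appendix}
\appendix

\section{Omitted proofs}\label[appendix]{sec:proofs}

\subsection{Proof of \texorpdfstring{\Cref{prop:box}}{Proposition 1}}\label[appendix]{proof:box}

\begin{proof}
A convex set containing the origin is downward closed if and only if it contains the projections of its points on both axes. So \textit{i} and \textit{ii} are equivalent by \Cref{lem:axes}. It remains to show that
\[
\E[a]\le\alpha\text{ for every mechanism}\quad\Longleftrightarrow\quad F(\theta)\le\theta/q\text{ for all }\theta\in\Theta.
\]
Indeed, by symmetry this also shows that $\E[b]\le\beta$ for every mechanism if and only if $1-F(\theta)\le p/\theta$ for all $\theta\in\Theta$.

Suppose $F(\theta)\le\theta/q$ on $\Theta$, so that $F$ first-order stochastically dominates the uniform distribution on $[0,q]$. Extend $a$ to $[0,\und\theta)$ by the value $a(\und\theta)$. Since $a$ is non-increasing, \eqref{eq:envelope} and (IR) give
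\[
\E[a]\le\frac1q\int_0^q a(z)\,dz=\frac{u(q)-b(\und\theta)}{q}\le\frac{R(q)}{q}=\alpha.
\]

Suppose instead that $F(\tau)>\tau/q$ for some $\tau\in\Theta$. Pick $r\in(\tau,q)$ with $rF(\tau)>\tau$. For small $\varepsilon>0$, let the workers choose between the jobs
\[
\big(\alpha+\varepsilon(r-\tau),\,0\big)\qquad\text{and}\qquad\big(\alpha-\varepsilon\tau,\,\varepsilon r\tau\big).
\]
Types below $\tau$ choose the first and types above $\tau$ the second, so $\E[a]=\alpha+\varepsilon\,(rF(\tau)-\tau)>\alpha$. To check (IR), note that the second job is available to everyone, so $u(\theta)\le\alpha\theta+\varepsilon\tau(r-\theta)$. For $\theta\ge r$ this is at most $\alpha\theta\le R(\theta)$. On $[\und\theta,r]$ the function $R(\theta)-\alpha\theta$ is lower semicontinuous, and it is positive because $r<q$. It is therefore bounded away from zero there, and (IR) holds for small $\varepsilon$.
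\end{proof}

\subsection{Proof of \texorpdfstring{\Cref{lem:exchange}}{Lemma 2}}\label[appendix]{proof:exchange}

\begin{proof}
Since $y,z\ge0$ and $\lambda+\lambda'=\lambda\vee\lambda'+\lambda\wedge\lambda'$, the linear terms of $D_K$ satisfy \eqref{eq:exchange}. It therefore suffices to show that each support function $S$ satisfies
\[
S(v\vee w)+S(v\wedge w)\le S(v)+S(w).
\]
This is trivial for ordered $v,w$, so assume $v^A\ge w^A$ and $v^B\le w^B$. Let $m,n\in\cF$ attain $S(v\vee w)$ and $S(v\wedge w)$. The bundles
\[
\hat m=(m^A\vee n^A,\ m^B\wedge n^B),\qquad \hat n=(m^A\wedge n^A,\ m^B\vee n^B)
\]
belong to $\cF$: if $m$ and $n$ are ordered, both lie below the larger one, and otherwise they are $m$ and $n$ in some order. In each coordinate, $v\cdot\hat m+w\cdot\hat n$ pairs the larger weight with the larger quantity. Hence
\[
(v\vee w)\cdot m+(v\wedge w)\cdot n\le v\cdot\hat m+w\cdot\hat n\le S(v)+S(w).\qedhere
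\]
\end{proof}

\subsection{Proof of \texorpdfstring{\Cref{thm:main}}{Theorem 1}}\label[appendix]{proof:main}

\begin{proof}
Under the first hypothesis every $\cF_j$ is downward closed by \Cref{prop:box}, so \Cref{lem:exchange} applies.

\textit{Parts i and ii.} Take $K=\cJ$, $x=\ell'$, $y=\ell-\ell'$ and $z=0$ in \eqref{eq:exchange}. This gives
\[
L(\ell)+L(\ell')\le D(\lambda\vee\lambda',\ell)+D(\lambda\wedge\lambda',\ell').
\]
By \eqref{eq:dual}, both terms on the right must be maximal, which is \textit{i}. Part \textit{ii} holds because $\cF_j\subset\R^2_+$ makes $\sigma_j$ non-decreasing.

\textit{Part iii.} Suppose $n_j'\ge n_j$. Take $K=\cJ\setminus\{j\}$, $x=\ell'-n'_j$, $y=\ell-\ell'$ and $z=n'_j-n_j$ in \eqref{eq:exchange}. Taking the supremum over $\lambda,\lambda'$ and using \eqref{eq:dual},
\[
L_K(\ell-n'_j)+L_K(\ell'-n_j)\le L_K(\ell-n_j)+L_K(\ell'-n'_j).
\]
Add $\pi_j\cdot(n_j+n_j')$ to both sides to obtain
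\[
\big[\pi_j\cdot n'_j+L_K(\ell-n'_j)\big]+\big[\pi_j\cdot n_j+L_K(\ell'-n_j)\big]\le L(\ell)+L(\ell').
\]
The brackets are at least $L(\ell)$ and $L(\ell')$ respectively, so equality holds in each. Thus some optimal allocation for $\ell$ gives $n'_j$ to group $j$, and uniqueness yields $n'_j=n_j$.

\vst
\textit{Parts iv--vi.} By \Cref{prop:box}, the common set $\cF$ is not contained in $[0,\alpha]\times[0,\beta]$. Relabeling tasks and groups, assume that $y_{\max}:=\max_{n\in\cF}n^B>\beta$ and $\pi_1\ne\pi_2$. The left boundary of $\cF$,
\[
g(y):=\min\{c:(c,y)\in\cF\},\qquad 0\le y\le y_{\max},
\]
is convex, vanishes at $0$, and is positive on $(\beta,y_{\max})$. At all but countably many $\bar y$ in this interval it has a derivative $s>0$. The point $\bar x=(g(\bar y),\bar y)\gg0$ then maximizes $(-1,s)\cdot n$ over $\cF$, uniquely so by strict convexity. That is,
\[
h(n):=(n^A-\bar x^A)-s\,(n^B-\bar y)
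\]
is positive on $\cF\setminus\{\bar x\}$. In particular, different $\bar y$ have different slopes, so we can fix $\bar y$ such that
\begin{equation}\label{eq:generic}
s\pi_1^A+\pi_1^B\ne s\pi_2^A+\pi_2^B.
\end{equation}

For each tax $t\ge0$ on task $A$, let $(n_j(t))\in\cF^J$ solve
\begin{equation}\label{eq:tax}
\min\ \sum_j\big(\pi_j\cdot n_j+t\,n_j^A\big)\qquad\text{subject to}\qquad\sum_j n_j^B=J\bar y,
\end{equation}
and let $\ell(t):=\sum_j n_j(t)$. The value of \eqref{eq:tax} is convex in the right-hand side of the constraint, and $J\bar y$ is interior to $[0,Jy_{\max}]$, so the constraint has a multiplier $\mu(t)$. Hence \eqref{eq:cs} holds with $\lambda(t):=(-t,\mu(t))$, so $(n_j(t))$ is optimal for $\ell(t)$ and $\lambda(t)\in\Lambda(\ell(t))$. Task $A$ is costly in \eqref{eq:tax}, so every $n_j(t)$ lies on the graph of $g$. Also,
\begin{equation}\label{eq:gap}
\ell^A(t)-J\bar x^A=\sum_j h(n_j(t)).
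\end{equation}

\textit{Step 1: for every $t$, some group has $n_i(t)\ll\bar x$, and $\ell^A(t)>J\bar x^A$.} If $n_j(t)=\bar x$, the first-order condition for \eqref{eq:cs} along the graph of $g$ is $\mu(t)=s(\pi_j^A+t)+\pi_j^B$. By \eqref{eq:generic} this cannot hold for both $j=1$ and $j=2$. So the groups are not all at $\bar x$, and \eqref{eq:gap} is positive. The quantities $n_j^B(t)$ average to $\bar y$ and are not all equal to it, so some group has $n_i^B(t)<\bar y$. For that group, $n_i^A(t)=g(n_i^B(t))\le g(\bar y)\,n_i^B(t)/\bar y<\bar x^A$.

\textit{Step 2: as $t\to\infty$, every $n_j(t)\to\bar x$.} Giving $\bar x$ to every group is feasible in \eqref{eq:tax}, so $t\,\ell^A(t)\le tJ\bar x^A+\sum_j\pi_j\cdot\bar x$. Thus \eqref{eq:gap} tends to zero, and so does each $h(n_j(t))$. Since $\cF$ is compact and $h$ vanishes on it only at $\bar x$, the claim follows.

\textit{Step 3: $\mu(t)$ and every surplus tend to $+\infty$.} Compare $n_j(t)$ in \eqref{eq:cs} with the bundles $0$ and $(0,\beta)$. The first comparison gives $\mu(t)\,n_j^B(t)\ge t\,n_j^A(t)$, so $\mu(t)\to\infty$ by Step 2. The second gives $\sigma_j(\lambda(t))\ge(\mu(t)-\pi_j^B)\beta\to\infty$.

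Now take $\ell=\ell(0)$ and $\ell'=\ell(t)$ with $t$ large. Both targets are positive and contain $J\bar y$ units of $B$, and $\ell'$ contains strictly less of $A$ by Steps 1 and 2. Step 3 gives \textit{iv} and \textit{v}. The group with $n_i(0)\ll\bar x$ has $n_i(t)\gg n_i(0)$ by Step 2, which is \textit{vi}.
\end{proof}

\subsection{Verification of \texorpdfstring{\Cref{ex:counter}}{Example 1}}\label[appendix]{proof:counter}

The density $f(\theta)=3/(2\theta^2)$ is decreasing and satisfies $1-F(\theta)-\theta f(\theta)=-\frac12$. For any mechanism, \eqref{eq:envelope} gives
\[
\E[b]=\E[u-\theta a]=u(1)-\frac12\int_1^3a(\theta)\,d\theta.
\]
By (IR), $u(1)\le1$ and $0\le a\le1$. Write $\E[a]=F(\tau)$. The function $(a-\mathbf 1_{[1,\tau]})(f(\tau)-f)$ is non-negative, and integrating it gives $\int_1^3a\ge\tau-1$. Hence $\E[b]\le(3-\tau)/2$. The menu $\{(1,0),(0,\tau)\}$ attains this bound. Since $\cF$ is downward closed, eliminating $\tau$ gives
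\[
\cF=\Big\{n\ge0:\ n^A\le1,\ \ n^B\le\frac{3(1-n^A)}{3-2n^A}\Big\}.
\]
The upper boundary is the graph of a decreasing, strictly concave function running from $(0,1)$ to $(1,0)$. So the frontier is strictly convex.

Suppose two optimal allocations for the same target differ. Then they differ in some task $k$ for at least two groups, and their midpoint is also optimal. For each of these groups the midpoint bundle is interior to $\cF$ or interior to its segment on the $k$-axis. A little of task $k$ can therefore be moved from the more costly group to the less costly one, contradicting optimality.

\section{Non-unique prices}\label[appendix]{sec:prices}

This appendix is not needed for \Cref{thm:main}. Assume throughout that the groups share a set $\cF$ with a strictly convex frontier. A positive target that can be split into unequal bundles is then interior to $J\cF$. Otherwise it would maximize some $w\not\le0$ over $J\cF$, and every bundle would equal the unique maximizer of $w$ over $\cF$.

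\vst
\noindent\textbf{Parts \textit{iv} and \textit{v} hold for every choice of prices.} The target $\ell(0)$ is interior, so $\Lambda(\ell(0))$, the subdifferential of $L$ there, is bounded. Fix $T\ge0$. By Steps 1 and 2, $\ell^A(t)<\ell^A(T)$ for all large $t$. For $\lambda\in\Lambda(\ell(t))$, adding the optimality inequalities for $\lambda$ and $\lambda(T)$ gives $(\lambda-\lambda(T))\cdot(\ell(t)-\ell(T))\ge0$, and hence $\lambda^A\le-T$. So $\lambda^A\to-\infty$ uniformly over $\Lambda(\ell(t))$, and Step 3 applies to any selection.

\vst
\noindent\textbf{The uniqueness assumption in VS.} \Cref{cor:original} and \Cref{ex:counter} read this assumption as one about allocations, in line with the sufficient condition VS offers for it, namely distinct costs and strictly convex frontiers. One could instead require unique prices at every interior target. That requirement excludes a downward-closed $\cF$, so under it the printed converse follows from \Cref{thm:main} with no added hypothesis.

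To see this, suppose $\cF$ is downward closed and costs are distinct. Let group $1$ have the lowest cost on $A$, and let $x\gg0$ maximize some $w\ne0$ over $\cF$. At $\lambda=\pi_1+\varepsilon w$ with small $\varepsilon>0$, the bundle $x$ satisfies \eqref{eq:cs} for group $1$. Every other group has a negative weight on $A$ and a weight of fixed sign on $B$, so it satisfies \eqref{eq:cs} at a fixed bundle, either $0$ or $(0,\beta)$. All these $\lambda$ are therefore prices at the same interior target.

\end{document}
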